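# A short proof of the natural extension theorem for α-Rosen continued fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajani, Kraaikamp and Steiner determined the planar natural extension and the invariant measure of the α-Rosen map for 1/2 ≤ α ≤ 1/λ, and showed that the system is weak Bernoulli. We give a short, self-contained proof for all indices and all these parameters. In angular coordinates, the upper boundary of the domain is the graph of an odd step function that commutes with a translation. This symmetry reduces bijectivity to one argument on a single fibre. It also reduces the normalizing constant to the integral of a tangent.

## 1. Introduction

Fix an integer $q\ge3$, put $\theta=\pi/q$ and $\lambda=2\cos\theta$, and fix $\alpha\in[1/2,1/\lambda]$. Write
$$r=\alpha\lambda\in[\lambda/2,1],\qquad \ell=r-\lambda\in[-\lambda/2,0],\qquad I=[\ell,r).$$
The α-Rosen map on $[\ell,r]$ and its planar version are
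$$Tx=\frac1{|x|}-d\lambda,\qquad \mathcal T(x,y)=\Big(Tx,\ \frac1{d\lambda+\varepsilon y}\Big)\qquad(x\neq0),$$
with $T0=0$. Here $\varepsilon=\operatorname{sgn}x$, and $d\ge1$ is the integer for which $Tx\in I$. The pair $(\varepsilon,d)$ is the *digit* of $x$.

**Known results.** Nakada [N] found the natural extension for $q=3$. Burton, Kraaikamp and Schmidt [BKS] found it for $\alpha=1/2$. The general theorem is due to Dajani, Kraaikamp and Steiner [DKS]. Their proof has the following steps.

- It orders the orbits of $\ell$ and $r$ in eight parameter cases and shows that they match.
- It solves three systems of equations for the heights of rectangles and fits the images of the rectangles together. The fitting is written out for even $q$.
- It obtains the normalizing constants from three telescoping products.
- It builds a dual algorithm, on a modified domain, in order to apply a theorem of Schweiger on natural extensions.
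- It deduces the weak Bernoulli property from Rychlik's theorem [R]. The proof of ergodicity is omitted as "easy, but tedious".

Later work provides other tools. The quilting method of Kraaikamp, Schmidt and Smeets [KSSm] obtains domains by adding rectangles to those of [BKS] and deleting others. It also reaches some $\alpha<1/2$, which we do not consider. It needs the domains of [BKS], matching of the endpoint orbits, and a separate treatment of each parity. Calta, Kraaikamp and Schmidt [CKS] give general criteria for ergodicity and the natural extension property once a domain of bijectivity is known. They also show how quilting transfers dynamical properties.

**What is new.** The theorem is that of [DKS], and the contribution is its proof.

1. One formula describes the domain for all $q$ and $\alpha$, including the boundary parameters.
2. Bijectivity follows from four identities for the boundary function, by an argument that is the same for all parameters. It uses no ordering or matching of orbits, no system of equations and no previously known domain.
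3. Cancellation of an odd periodic function replaces the three products.
4. Exactness and the weak Bernoulli property follow from one variation estimate. No dual algorithm or spectral theorem is needed.

Section 6 uses the standard argument of contracting fibres; compare [N] and [KSSt]. The estimate in Section 7 is of the kind introduced by Lasota and Yorke [LY], and summing it over cylinders is an idea from [R]. It is especially easy here because a bounded invariant density is already available. Apart from textbook analysis, we quote only Ornstein theory, and only to pass from "weak Bernoulli" to "Bernoulli".

## 2. The domain and the theorem

Define
$$X(s)=-\frac{\cos(s+\theta)}{\cos s},\qquad Y(t)=\frac{\sin t}{\sin(t+\theta)}.$$
Equivalently,
$$X(s)=\sin\theta\tan s-\cos\theta,\qquad 1/Y(t)=\sin\theta\cot t+\cos\theta. \tag{1}$$
Both are bijections from $\mathbb R/\pi\mathbb Z$ to $\mathbb R\cup\{\infty\}$. The function $X$ increases on $(-\pi/2,\pi/2)$, and $Y$ increases on $(-\theta,\pi-\theta)$. The formulas give at once
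$$X(-\theta-s)=1/X(s),\qquad Y(-\theta-t)=1/Y(t), \tag{2}$$
$$X(-s)=-\lambda-X(s),\qquad 1/Y(-t)=\lambda-1/Y(t). \tag{3}$$
With $\omega=(\pi-\theta)/2=(q-1)\theta/2$, we have
$$X(-\theta/2)=Y(-\theta/2)=-1,\quad X(0)=-\lambda/2,\quad Y(0)=0,\quad X(\omega)=Y(\omega)=1.$$

The Möbius map
$$m(z)=\frac{1-z}{1+z-\lambda}$$
decreases from $1$ to $0$ on $[\lambda/2,1]$. Its fixed point there is the positive root $\rho$ of $\rho^2+(2-\lambda)\rho=1$. We distinguish two cases.

- **Case A:** $q$ is even, or $r\ge\rho$.
- **Case B:** $q$ is odd and $r<\rho$. In this case $r<m(r)\le1$.

Define $a\in[0,\theta/2]$ and $\tau\in(0,\theta/2)$ by
$$X(-a)=-r,\qquad Y(-\tau)=-\rho.$$
Thus $X(a)=\ell$ and $r=\cos(\theta-a)/\cos a$. In Case A put $b=a$. In Case B define $b\in(a,\theta/2]$ by $X(-b)=-m(r)$.

Let $\Phi$ be the step function determined, off a discrete set, by
$$\Phi(-s)=-\Phi(s),\qquad \Phi(s+\theta)=\Phi(s)+\theta,\qquad
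\Phi=\begin{cases}0&\text{on }(0,a),\\ \tau&\text{on }(a,b),\\ \theta/2&\text{on }(b,\theta/2).\end{cases}$$
Empty intervals are allowed throughout. The function $\Phi$ is nondecreasing. Since $\pi=q\theta$, we may define
$$\boxed{H(X(s))=Y(\Phi(s)),\qquad \Omega=\{(x,y):x\in I,\ 0\le y\le H(x)\}.}$$
The function $H$ is defined on the whole projective line, apart from finitely many points. Its values outside $I$ will be useful.

**Theorem.** *Let $q\ge3$ and $1/2\le\alpha\le1/\lambda$.*

1. *The map $\mathcal T$ is a bijection of $\Omega$ modulo Lebesgue null sets.*
2. *It preserves the probability measure $d\nu=M^{-1}(1+xy)^{-2}\,dx\,dy$ on $\Omega$, where*
$$M=\log\cot\frac\theta2\quad(q\text{ even}),\qquad M=\log\frac{1+\max(r,\rho)}{2\sin(\theta/2)}\quad(q\text{ odd}).$$
3. *The system $(\Omega,\nu,\mathcal T)$ is the natural extension of $(I,\mu,T)$, where $\mu$ has density*
$$g(x)=\frac1M\,\frac{H(x)}{1+xH(x)}.$$
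4. *The map $T$ is exact, and the partition by digits is a weak Bernoulli generator for $\mathcal T$. Hence $\mathcal T$ is isomorphic to every Bernoulli shift of the same entropy.*

Section 8 checks that $\Omega$ is the union of rectangles given in [DKS]. The proof of the theorem does not use that description.

In Sections 3–7 we discard countably many values of $x$. These are $0$, $r$, the points where $H$ is undefined, and all their images under the group generated by $x\mapsto -x$, $x\mapsto1/x$ and $x\mapsto x+\lambda$.

## 3. Four identities

We first find $H$ just to the left of $1$. Define $\sigma$ and $c=X(\sigma)$ as follows.

| | $\sigma$ | $\cos\sigma$ | $c$ |
|---|---|---|---|
| $q$ even | $\omega-\theta/2+a$ | $\sin(\theta-a)$ | $\sin a/\sin(\theta-a)$ |
| $q$ odd | $\omega-a$ | $\sin(\theta/2+a)$ | $\sin(\theta/2-a)/\sin(\theta/2+a)$ |

For even $q$ we have $\omega-\theta/2\in\theta\mathbb Z$, and for odd $q$ we have $\omega\in\theta\mathbb Z$. Thus $\sigma\equiv\pm a\pmod\theta$.

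**Lemma 1.** *We have $H=1$ on $(c,1)$. In Case A, $c\le r$. In Case B, $c=m(r)>r$ and $H=\rho$ on $(r,c)$.*

*Proof.* The definition of $\Phi$ gives $\Phi=\omega$ on $(\sigma,\omega)$. This is the first claim.

If $q$ is even, then $c\le r$ is equivalent to $\sin2a\le\sin(2\theta-2a)$. This holds because $0\le2a\le2\theta-2a\le\pi/2$.

Let $q$ be odd. If $z=-X(-u)$, then (1) gives
$$m(z)=\frac{\tan(\theta/2)-\tan u}{\tan(\theta/2)+\tan u}=\frac{\sin(\theta/2-u)}{\sin(\theta/2+u)}=X(\omega-u). \tag{4}$$
Taking $u=a$ gives $c=m(r)$. Hence $c\le r$ exactly when $r\ge\rho$, and
$$r+c+rc-1=\lambda c. \tag{5}$$

In Case B we have $\Phi=\omega-\tau$ on $(\omega-b,\omega-a)$. By (4), $H$ therefore equals $Y(\omega-\tau)$ on $(m(c),c)$. The inequality $m(c)<r$ is equivalent to $\lambda r<r+c+rc-1$, which follows from (5) and $r<c$.

Finally, take $u=\theta/2-\tau$ in (4). Then $z=Y(\omega-\tau)$, and $m(z)=\sin\tau/\sin(\theta-\tau)=\rho$. As $m$ is injective and fixes $\rho$, we get $Y(\omega-\tau)=\rho$. ∎

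**Lemma 2.** *We have $0<Y(\tau)\le H\le1$ on $(\ell,1)$, and:*

- **(H1)** $H(1/z)=1/H(z)$;
- **(H2)** $H\big({-1}/(z+\lambda)\big)=\lambda-H(1/z)$;
- **(H3)** $H(z)=0$ *for* $-r<z<\ell$;
- **(H4)** $H(-z)=-H(z)$ *for* $r<z<1/r$.

*Proof.* The function $\Phi$ is nondecreasing and satisfies $\Phi(2\omega-s)=2\omega-\Phi(s)$. Hence $\tau\le\Phi\le\omega$ on $(a,\omega)$, which gives the bounds.

Since $\Phi(-\theta-s)=-\theta-\Phi(s)$, (2) gives (H1). Since $\Phi$ is odd, (3) gives $1/H(-\lambda-z)=\lambda-1/H(z)$. By (H1), this is (H2). Statement (H3) says that $\Phi=0$ on $(-a,a)$.

By (H1), it suffices to check (H4) for $r<z<1$. By definition, $H(-z)=-1$ for $\max(r,c)<z<1$, and $H(-z)=-\rho$ for $r<z<c$. Now apply Lemma 1. ∎

## 4. Bijectivity

Fix $x\in I$, and put
$$z_d=x+d\lambda,\qquad u_d=d\lambda+H(1/z_d)\qquad(d\ge0).$$
By Lemma 2 these numbers are finite, $u_d\to\infty$, and
$$u_0=1/H(x),\qquad u_{d-1}=d\lambda-H(-1/z_d)\quad(d\ge1).$$
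The preimages of $x$ under $T$ are those points $\pm1/z_d$, with $d\ge1$, that lie in $I$. We describe the images of the fibres of $\Omega$ above them, using the coordinate $u=1/y$ on the vertical line over $x$. For $d\ge1$ we have $z_d>r$, so there are two possibilities.

- **$z_d<1/r$.** Neither of $\pm1/z_d$ lies in $I$. By (H4), $u_{d-1}=u_d$.
- **$z_d>1/r$.** The fibre over $1/z_d$ is mapped bijectively onto $[d\lambda,u_d]$. If $-1/z_d\in I$, its fibre is mapped bijectively onto $[u_{d-1},d\lambda]$. Otherwise $-r<-1/z_d<\ell$, and $u_{d-1}=d\lambda$ by (H3).

In either case, the images belonging to $d$ tile $[u_{d-1},u_d]$ up to endpoints. Together they tile $[1/H(x),\infty)$, which is the fibre $0<y\le H(x)$. Fubini's theorem now gives part 1. ∎

## 5. The invariant measure

Write $(x_n,y_n)=\mathcal T^n(x,y)$. The definition of $\mathcal T$ gives
$$|x|\,(1+x_1y_1)=y_1(1+xy). \tag{6}$$
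The Jacobian of $\mathcal T$ has absolute value $y_1^2/x^2$. By (6) and part 1, $\mathcal T$ preserves $(1+xy)^{-2}\,dx\,dy$ on $\Omega$. The total mass is
$$M=\int_\ell^r\frac{dx}{x+1/H(x)}.$$
Substitute $x=X(s)$ and write $t=\Phi(s)$. By (1),
$$\frac{dx}{x+1/H(x)}=\frac{ds}{\cos^2s\,(\tan s+\cot t)}=\big(\tan s+\tan(\Phi(s)-s)\big)\,ds.$$

The function $\tan(\Phi(s)-s)$ is bounded, odd and $\theta$-periodic, so its primitives are even and $\theta$-periodic. Since $\sigma\equiv\pm a\pmod\theta$, its integral from $a$ to $\sigma$ vanishes. The integral from $x=\ell$ to $x=c$ is therefore $\log(\cos a/\cos\sigma)$.

By Lemma 1, $H$ has a constant value $\eta$ between $c$ and $r$, with $\eta=1$ in Case A and $\eta=\rho$ in Case B. Adding the oriented integral from $c$ to $r$ gives
$$e^M=\frac{\cos a}{\cos\sigma}\cdot\frac{1+\eta r}{1+\eta c}.$$
For even $q$, the table turns this into
$$e^M=\frac{\cos a+\cos(\theta-a)}{\sin(\theta-a)+\sin a}=\cot\frac\theta2.$$
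For odd $q$, the table gives $(1+c)\cos\sigma=2\sin(\theta/2)\cos a$, so
$$2\sin(\theta/2)\,e^M=\frac{(1+c)(1+\eta r)}{1+\eta c}.$$
In Case A the right side is $1+r$. In Case B it is $1+\rho$, because (5) and the equation for $\rho$ give
$$(1+c)(1+\rho r)=1+\rho+c\big(1+(\lambda-1)\rho\big)=(1+\rho)(1+\rho c).$$
This proves part 2. ∎

## 6. The natural extension

Integrating over $y$ shows that $(I,\mu,T)$ is a factor of $(\Omega,\nu,\mathcal T)$. It remains to show that the functions $x_n$, $n\in\mathbb Z$, generate the Borel sets of $\Omega$ modulo null sets. For this it suffices that they separate points on a set of full measure.

We have $|x\,Tx|\le\lambda/2$. Indeed, if $Tx<0$, then $|Tx|\le\lambda/2$ and $|x|\le1$. If $Tx\ge0$, then
$$|x|\,Tx=1-d\lambda|x|\le\min(|x|,1-|x|)\le1/2\le\lambda/2.$$
With $\kappa=\lambda^2/4<1$, it follows that
$$|(T^n)'(x)|^{-1}=(x_0\cdots x_{n-1})^2\le\kappa^{\lfloor n/2\rfloor}. \tag{7}$$
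On $\Omega$ we have $0<1+\ell\le1+xy\le2$. Iterating (6) gives
$$\Big|\frac{\partial y_n}{\partial y}\Big|=(y_1\cdots y_n)^2=(x_0\cdots x_{n-1})^2\Big(\frac{1+x_ny_n}{1+xy}\Big)^2\le\frac{4\kappa^{\lfloor n/2\rfloor}}{(1+\ell)^2}.$$
Two points with the same $x_{-n}$ lie in the $\mathcal T^n$-image of one fibre, so their distance is at most the last bound. If this holds for every $n$, the points coincide. This proves part 3. ∎

## 7. Exactness and the weak Bernoulli property

Let $\xi_n$ be the partition of $I$, modulo a countable set, into the open intervals on which the first $n$ digits are constant. We call these intervals *cylinders*. By (7), their lengths tend uniformly to zero. So the digits determine $x$, and by part 3 the digit partition is a generator for $\mathcal T$.

The transfer operator
$$P\psi(x)=\sum_{Tz=x}z^2\psi(z)$$
is a positive contraction of $L^1(I,dx)$. It satisfies $Pg=g$ and $P(\psi\cdot\chi\circ T)=\chi\,P\psi$ for bounded $\chi$.

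We extend functions on $I$ by zero, and write $\operatorname{Var}$ for the total variation on $\mathbb R$ of the right-continuous version. By Helly's selection theorem, each set
$$\mathcal K_V=\{\psi\in L^1(I):\operatorname{Var}\psi\le V\}$$
is compact in $L^1$. The density $g$ has finite variation, and $\inf_I g>0$ by Lemma 2.

For $C\in\xi_n$ put $\psi_C=P^n(g1_C)$. These functions are nonnegative, and $\sum_{C\in\xi_n}\psi_C=g$.

**Lemma 3.** *The numbers $V_n=\sum_{C\in\xi_n}\operatorname{Var}\psi_C$ are bounded by a constant $V$.*

*Proof.* Let $D=(u,v)\in\xi_k$. Put $w=1/|(T^k)'|$ on $D$ and $w=0$ elsewhere, and let $W_D=\sup w$. Since $T^k$ is Möbius on $D$, the function $w$ is monotone there. Hence
$$w(u+)+w(v-)+\int_D|w'|=2W_D.$$
For $C\in\xi_n$, the function $\psi_{C\cap T^{-n}D}=P^k(1_D\psi_C)$ is obtained from $w\psi_C$ by a monotone change of variable. Its variation is therefore
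$$\operatorname{Var}(w\psi_C)\le W_D\operatorname{Var}_D\psi_C+(w\psi_C)(u+)+(w\psi_C)(v-)+\int_D\psi_C|w'|.$$
Sum over $C$, using $\sum_C\psi_C=g$, and then over $D$. By (7),
$$V_{n+k}\le\kappa^{\lfloor k/2\rfloor}V_n+2\|g\|_\infty\sum_{D\in\xi_k}W_D.$$
By the chain rule, the last sum is at most $Z^k$, where $Z=2\sum_{d\ge1}(\ell+d\lambda)^{-2}<\infty$.

Now $V_0=\operatorname{Var}g$ is finite, and taking $k=1$ shows that $V_1$ is finite. Taking $k=2$ gives $V_{n+2}\le\kappa V_n+2\|g\|_\infty Z^2$. ∎

**Exactness.** Let $A$ be a tail set, so that $A=T^{-n}A_n$ for Borel sets $A_n$ and all $n$. Invariance of $\mu$ gives $\mu(A_n)=\mu(A)$, and $A_{n-1}=T^{-1}A_n$ modulo null sets.

Choose unions $E_n$ of cylinders of $\xi_n$ with $\mu(A\triangle E_n)\to0$. By Lemma 3, $P^n(g1_{E_n})\in\mathcal K_V$. Hence the $L^1$-distance from $g1_{A_n}=P^n(g1_A)$ to $\mathcal K_V$ tends to zero.

By compactness, a subsequence $g1_{A_{n_j}}$ converges in $L^1$. Its limit has the form $g1_B$, with $\mu(B)=\mu(A)$. Then $g1_{A_{n_j-1}}\to g1_{T^{-1}B}$, so $g1_{T^{-1}B}\in\mathcal K_V$.

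For every large $d$, the cylinder $\big(1/(r+d\lambda),\,1/(\ell+d\lambda)\big)$ is mapped onto $(\ell,r)$. If $0<\mu(B)<1$, each of these infinitely many cylinders meets both $T^{-1}B$ and its complement in positive measure. Each then contributes at least $\inf_I g$ to the variation of $g1_{T^{-1}B}$, which is impossible. So $\mu(A)\in\{0,1\}$, and $T$ is exact.

**The weak Bernoulli property.** Let $\mathcal B$ be the Borel σ-algebra of $I$. For $\psi\in L^1$,
$$(P^n\psi/g)\circ T^n=\mathbb E_\mu[\psi/g\mid T^{-n}\mathcal B].$$
Exactness and the reverse martingale theorem give $\|P^n\psi-g\int\psi\|_1\to0$. As the $P^n$ are contractions, this convergence is uniform on the compact set $\mathcal K_1$. Thus there are numbers $\delta_n\to0$ with
$$\Big\|P^n\psi-g\int\psi\Big\|_1\le\delta_n\operatorname{Var}\psi.$$
For all $j,k\ge1$, Lemma 3 now gives
$$\sum_{C\in\xi_j,\;D\in\xi_k}\big|\mu(C\cap T^{-j-n}D)-\mu(C)\mu(D)\big|\le\sum_{C\in\xi_j}\|P^n\psi_C-\mu(C)g\|_1\le V\delta_n.$$
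This tends to zero uniformly in $j$ and $k$, which is the weak Bernoulli property.

For the last sentence of the theorem we quote three classical facts.

- An invertible system with a finite weak Bernoulli generator is Bernoulli [FO].
- An invertible system generated by an increasing sequence of Bernoulli factors is Bernoulli [O].
- Bernoulli shifts of equal entropy are isomorphic [O].

Merging all digits with $d>N$ gives a finite weak Bernoulli partition. As $N\to\infty$, the factors generated by these partitions increase to the whole system. This proves part 4. ∎

## 8. The domain as a union of rectangles

We finish by recovering the description in [DKS], which is given there for $q\ge4$. Put $\ell_n=T^n\ell$, $r_n=T^nr$ and $B_n=\sin n\theta/\sin\theta$. Then
$$Y(n\theta)=\frac{B_n}{B_{n+1}},\qquad Y\big(n\theta-\tfrac\theta2\big)=\frac{B_{n-1}+B_n}{B_n+B_{n+1}}.$$
By (2) and (3),
$$X(s+\theta)=-\lambda-1/X(s),\qquad Y(t+\theta)=1/(\lambda-Y(t)). \tag{8}$$
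If both $X(s)$ and $X(s+\theta)$ lie in $I$, then (8) forces $X(s)<0$ and $TX(s)=X(s+\theta)$. Also $X(a)=\ell_0$ and $X(\theta-a)=1/r-\lambda=r_1$. Hence
$$\ell_j=X(j\theta+a)\quad(j\ge0),\qquad r_j=X(j\theta-a)\quad(j\ge1),$$
for as long as the right sides remain in $I$.

**Case A.** By Lemma 1, the last step of $H$ over $I$ starts at $c=X(\sigma)$. So $\Omega$ consists of $q-1$ rectangles. Their left edges are the first $q-1$ terms of
$$\ell_0\le r_1\le\ell_1\le r_2\le\cdots,$$
and the $n$th rectangle has height $Y(n\theta/2)$. If $c=r$, the last rectangle and its left edge are omitted. These are the domains of [DKS] for even $q$, and for odd $q$ with $\alpha\ge\rho/\lambda$.

**Case B.** Write $q=2h+3$, so that $\omega=(h+1)\theta$. By (8), the map $x\mapsto-\lambda-1/x$ sends $r_h$ to $c$ and $\ell_h$ to $1/c$. Therefore
$$r_{h+1}=c-\lambda=X(b),\qquad \ell_{h+1}=1/c-\lambda=X(\theta-b).$$
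By the proof of Lemma 1, the last step over $I$ starts at $X(\omega-b)$. So there are $4h+3$ rectangles. For $j=0,\dots,h$ they are, from left to right:

| left edge | $\ell_j$ | $r_{h+1+j}$ | $\ell_{h+1+j}$ | $r_{j+1}$ (if $j<h$) |
|---|---|---|---|---|
| height | $Y(j\theta+\tau)$ | $Y(j\theta+\theta/2)$ | $Y(j\theta+\theta-\tau)$ | $Y(j\theta+\theta)$ |

Call the heights $H_1,\dots,H_{4h+3}$. Those of even index are the quotients of $B_n$'s displayed above, as in [DKS]. By (2), (8) and $Y(\omega-\tau)=\rho$, those of odd index satisfy
$$H_{4h+3}=\rho,\qquad H_{4h+1}=\lambda-\rho,\qquad H_n=1/(\lambda-H_{n-4}).$$
These relations determine them, and they also hold in [DKS]. So $\Omega$ is the domain of [DKS] in every case, up to a null set.
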